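\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbf{Q}_N}
\newcommand{\J}{\mathbf{J}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\title[The maximum of the characteristic polynomial]{A short proof of the law of large numbers for the maximum of the characteristic polynomial of unitarily invariant matrices}
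\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lambert and Paquette showed that the centered log-characteristic polynomial of a unitarily invariant Hermitian matrix has maximum $(1+o(1))\log N$, for any regular real-analytic potential and any number of cuts. We give a short proof that uses no asymptotics of orthogonal polynomials. The main input is that the trace of the resolvent has variance at most $(\Im z)^{-2}$ for every weight, because a certain operator has rank one. This bound survives exponential biasing, so the first loop equation determines the exponential moments of the field. When the field is centered by the equilibrium potential, the proof also removes the regularity assumption.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be real analytic on $\R$, with $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. Let $A_N$ be an $N\times N$ Hermitian matrix with law proportional to $e^{-N\tr V(A_N)}dA_N$. Its eigenvalues have density proportional to
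\begin{equation}\label{eq:law}
\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_{i=1}^N e^{-NV(\lambda_i)} .
\end{equation}
Let $\varrho$ be the equilibrium measure of $V$. We scale so that its support $\J$, which need not be connected, lies in $[-1,1]$. Put
\[
P_N(z)=\det(z-A_N),\qquad g(z)=\int\log|z-y|\,\varrho(dy),\qquad \Q=\log|P_N|-Ng .
\]
The quantity of interest is
\[
M_N^*=\max_{x\in[-1,1]}\bigl\{\log|P_N(x)|-\E\log|P_N(x)|\bigr\}=\max_{[-1,1]}\{\Q-\E\Q\}.
\]

For the GUE, Fyodorov and Simm \cite{FSi} conjectured that $M_N^*-\log N+\frac34\log\log N$ converges in law. The corresponding problem for circular ensembles is much better understood; see \cite{ABB,PZ,CMN} and, most recently, \cite{LNPZ}. On the real line, the leading order is due to Lambert and Paquette \cite{LP}. Their proof combines the Riemann--Hilbert asymptotics of \cite{DKMVZ}, the Fyodorov--Strahov formula, a combinatorial matching lemma and a calculus of biased moments. Bourgade, Lopatto and Zeitouni \cite{BLZ} later obtained the leading order in the bulk for one-cut $\beta$-ensembles. They use the optimal local law of \cite{BMP} and the multiplicative chaos criterion of \cite{CFLW}.

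\subsection*{Our results}
We reprove the main theorem of \cite{LP}. The definition of a regular potential is recalled below.

\begin{theorem}\label{thm:main}
If $V$ is regular, then $M_N^*/\log N\to1$ in probability. Whether or not $V$ is regular, $\PP[M_N^*\ge(1-\delta)\log N]\to1$ for every $\delta>0$.
\end{theorem}

Call $I$ a \emph{bulk interval} if it is a compact interval of positive length on which the density of $\varrho$ is positive. Such intervals always exist, so Theorem~\ref{thm:main} is an immediate consequence of the next statement.

\begin{theorem}\label{thm:Q}
Let $V$ be real analytic, not necessarily regular, and let $I$ be a bulk interval. Then
\begin{equation}\label{eq:main}
\log N-O_\PP\bigl((\log N)^{2/3}\bigr)\le\max_I\Q\le\sup_\C\Q\le\log N+O_\PP(1).
\end{equation}
Moreover $\E\Q=O(1)$ uniformly on $I$, and uniformly on $[-1,1]$ if $V$ is regular.
\end{theorem}

The estimates in \cite{LP} concern $\Q$. The upper bound there assumes regularity and has an additional term $\frac12\log\log N$, and the authors expected that regularity could be dropped. This is confirmed by \eqref{eq:main}. We use regularity only to compare the two centerings away from the bulk.

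\subsection*{Overview of the method}
For the upper bound, the squared norm of $P_N$ in $L^2(e^{-NV})$ has an explicit expectation. A pointwise inequality for weighted polynomials turns this into a bound for the maximum.

For the lower bound, we bias \eqref{eq:law} by the exponential of a linear combination of values of $\Q$. This only changes the weight $e^{-NV}$. The variance of $\tr(z-A_N)^{-1}$ is at most $(\Im z)^{-2}$ whatever the weight is (Lemma~\ref{lem:var}). Hence the loop equation for the biased law is, up to a small error, a scalar quadratic equation for the mean of this trace. Solving it near one bulk point gives Gaussian exponential moments with arbitrary real exponents (Proposition~\ref{prop:exp}), and the number of cuts plays no role. With real exponents available, Chernoff's bound controls the barrier event in the second moment method.

Most of these ingredients have a history. Computing a Laplace transform from the loop equation of a biased law is Johansson's method \cite{Joh}. It is applied to maxima in \cite{BLZ} and, following \cite{AHM}, in \cite{Lam}. Pastur and Shcherbina \cite{PS} use determinantal variance bounds together with the loop equation. Lemma~\ref{lem:var} is close to their estimates and to those of Breuer and Duits \cite{BD14,BD16}, and we do not claim it as new. The weighted second moment argument of Section~\ref{sec:lb} is adapted from \cite{LP}; see also \cite{Ber}. Lemma~\ref{lem:szego} is a Szeg\H{o}-type bound for the Christoffel function, and such bounds are a standard tool for Coulomb gases \cite{AR}. Lemma~\ref{lem:disc} uses Totik's discretization by centers of mass \cite{Tot}. What is new is the observation that these elementary tools suffice. All the lemmas are proved below.

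\subsection*{The equilibrium measure}
The measure $\varrho$ minimizes $\iint\log|x-y|^{-1}\mu(dx)\mu(dy)+\int V d\mu$ over probability measures $\mu$. Put
\[
m(z)=\int\frac{\varrho(dy)}{z-y},\qquad r(z)=2m(z)-V'(z),\qquad H=2g-V .
\]
We use the following standard facts \cite{DKM,DKMVZ}.
\begin{itemize}
\item[(E1)] The function $g$ is continuous. After adding a constant to $V$, we have $H\le0$ on $\R$ and $H=0$ on $\J$.
\item[(E2)] The set $\J$ is a finite union of compact intervals. The function $r^2$ extends holomorphically to a neighborhood of $\R$, and $\varrho$ has density $\varrho(x)=\frac1{2\pi}\max(-r^2(x),0)^{1/2}$. Near a bulk interval the density extends holomorphically, and $r(z)=\mp2\pi i\varrho(z)$ for $\pm\Im z>0$.
\end{itemize}
The potential is \emph{regular} if $H<0$ on $\R\setminus\J$, and the density is positive inside $\J$ and vanishes like a square root at the endpoints. In that case the only zeros of $r^2$ on $\J$ are the endpoints, and they are simple.

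Apart from classical complex analysis, the only other input is that \eqref{eq:law}, with any weight, is a determinantal process whose kernel projects onto the polynomials of degree less than $N$ \cite{Dei}.

\subsection*{Organization}
Section~\ref{sec:op} collects bounds on weighted polynomials and reduces the problem to a compact interval. Section~\ref{sec:meso} estimates the mean and the exponential moments of $\Q$. The two bounds in \eqref{eq:main} are proved in Sections~\ref{sec:ub} and~\ref{sec:lb}.

\subsection*{Notation}
We write $f\ll h$ or $f=O(h)$ if $|f|\le Ch$, and $f\asymp h$ if $f\ll h\ll f$. Constants may depend on $V$ and $I$, and $N$ is always large. The symbol $O_\PP(a_N)$ denotes $a_N$ times a tight sequence. For a complex random variable, $\sd(X)^2=\E|X-\E X|^2$. The Riemann sphere is $\widehat\C$.

\section{Weighted polynomial background}\label{sec:op}

Let $\Sigma$ be either $\R$ or an interval $[-L,L]\supset\J$, and consider \eqref{eq:law} on $\Sigma^N$. Write $\|p\|^2=\int_\Sigma|p|^2e^{-NV}$, and let $\pi_k$ be the monic orthogonal polynomials for this norm. By Cauchy--Schwarz,
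\begin{equation}\label{eq:chr}
\sum_{k\le n}\frac{|\pi_k(z)|^2}{\|\pi_k\|^2}=\max_{\deg p\le n}\frac{|p(z)|^2}{\|p\|^2}.
\end{equation}
The one-point intensity of the eigenvalues is $K(x)=e^{-NV(x)}\sum_{k<N}\pi_k(x)^2/\|\pi_k\|^2$.

For $x\in\R$, let $\kappa(x)$ be the distance from $x$ to the endpoints of the components of $\J$. Given a constant $A\ge1$, define
\[
s(x)=\max\bigl(\kappa(x),N^{-2/3}\bigr)^{1/2},\qquad \eta_x=\frac{A}{Ns(x)}\le AN^{-2/3}.
\]
By (E2), $\varrho\ll\sqrt\kappa\le s$. Since $s(y)\le s(x)+|x-y|^{1/2}$, rescaling the integral gives
\begin{equation}\label{eq:scale}
N\int_\R\log\frac{|x+i\eta_x-y|}{|x-y|}\,s(y)\,dy\ll N\eta_xs(x)+N\eta_x^{3/2}\le 2A^{3/2}.
\end{equation}

\begin{lemma}\label{lem:szego}
Let $p$ be a polynomial of degree at most $N$. For $z\in\C\setminus\J$ and $x\in\R$,
\[
|p(z)|^2e^{-2Ng(z)}\ll\frac{\|p\|^2}{\min(1,\dist(z,\J))},\qquad |p(x)|^2e^{-2Ng(x)}\ll Ns(x)\|p\|^2 .
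\]
In particular, $K\ll Ns\,e^{NH}$ on $\Sigma$.
\end{lemma}

\begin{proof}
Put $\eta=\min(1,\dist(z,\J))$, and let $\omega$ be the density of the harmonic measure of $\widehat\C\setminus\J$ seen from $z$. On a component $[\alpha,\beta]$ of $\J$, it is at most the corresponding density for $\widehat\C\setminus[\alpha,\beta]$. Thus
\[
\omega(y)\le\frac1\pi\Re\frac{\sqrt{(z-\alpha)(z-\beta)}}{(z-y)\sqrt{(y-\alpha)(\beta-y)}}
\le\Bigl(\frac1\eta+\frac1{y-\alpha}\Bigr)^{1/2}\Bigl(\frac1\eta+\frac1{\beta-y}\Bigr)^{1/2},
\]
where we used $|z-\alpha|\le|z-y|+(y-\alpha)$ and its analogue at $\beta$. So $\omega\ll1/\eta$ where $\kappa\ge\eta$, and $\omega\ll(\eta\kappa)^{-1/2}$ elsewhere. As $\int\omega=1$, this gives $\int\omega^{4/3}\ll\eta^{-1/3}$.

The function $\phi=(|p|e^{-Ng})^{1/2}$ is continuous on $\widehat\C$ and subharmonic off $\J$. By H\"older's inequality and (E1),
\[
\phi(z)^4\le\Bigl(\int_\J\phi\,\omega\Bigr)^4\le\Bigl(\int_\J\omega^{4/3}\Bigr)^3\int_\J\phi^4\ll\eta^{-1}\|p\|^2 .
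\]
This is the first bound.

For the second, reflect the zeros of $p$ into the closed lower half-plane, which does not change $|p|$ on $\R$. Take $A=1$. Then $|p(x)|\le|p(x+i\eta_x)|$, while $Ng(x+i\eta_x)-Ng(x)\ll1$ by \eqref{eq:scale}. Now apply the first bound at $x+i\eta_x$. The bound on $K$ follows from \eqref{eq:chr}.
\end{proof}

Fix $L\ge3$ such that $H(x)\le-\log|x|$ for $|x|\ge L$. Lemma~\ref{lem:szego} with $\Sigma=\R$ gives
\[
\PP\bigl[\max_i|\lambda_i|>L\bigr]\le\int_{|x|>L}K\ll2^{-N}.
\]
It also gives $\E\Q(x)^2\ll N^2+N\int\log^2|x-y|K(y)\,dy\ll N^2$ for $x\in[-1,1]$. So conditioning on $\max_i|\lambda_i|\le L$ changes all probabilities by $o(1)$, and changes $\E\Q$ by $o(1)$ uniformly on $[-1,1]$. It therefore suffices to prove Theorem~\ref{thm:Q} for the conditioned law. \emph{From now on, $\Sigma=[-L,L]$.}

\begin{lemma}\label{lem:disc}
We have $\|\pi_N\|\ll1$.
\end{lemma}

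\begin{proof}
Since $\pi_N$ has minimal norm among monic polynomials of degree $N$, and $H\le0$, it suffices to find such a polynomial $q$ with $|q|\ll e^{Ng}$ on $\Sigma$.

Cut $\J$ at the finitely many zeros of the density and at the midpoints between them. By (E2), on each piece $\varrho(y)\asymp|y-y_*|^\alpha$ for some $\alpha>0$, where $y_*$ is an endpoint of the piece. Consider a piece of mass $c$. Let $\nu$ be the restriction of $\varrho/c$ to it, and let $n=\lfloor cN\rfloor$. Divide the piece into intervals $I_1,\dots,I_n$ of $\nu$-mass $1/n$, and let $x_k$ be the center of mass of $I_k$. We claim that for all real $x$,
\begin{equation}\label{eq:disc}
\sum_{k=1}^n\delta_k(x)\le C,\qquad\text{where}\quad\delta_k(x)=n\int_{I_k}\log\frac{|x-x_k|}{|x-y|}\,\nu(dy).
\end{equation}

The claim is affine invariant, so suppose that the piece is $[0,1]$, that $y_*=0$ and that $I_k=[y_{k-1},y_k]$. Then $y_k\asymp(k/n)^{1/(1+\alpha)}$ and $|I_k|\asymp1/(ny_k^\alpha)$. This has two consequences. First, $n\nu$ has density $O(1/|I_k|)$ on $I_k$, so
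\[
\delta_k(x)\le n\int_{I_k}\log\Bigl(1+\frac{|I_k|}{|x-y|}\Bigr)\nu(dy)\ll1 .
\]
Second, $|I_l|\gg|I_k|$ whenever $l\le2k$. So if $I_j$ is the interval nearest to $x$ and $|j-k|\ge2$, then $\dist(x,I_k)\gg|I_k|\min(|j-k|,k)$. When we expand $\log|x-y|$ around $y=x_k$, the linear term integrates to zero. Hence, for these $k$,
\[
\delta_k(x)\le\frac{|I_k|^2}{2\dist(x,I_k)^2}\ll\frac1{(j-k)^2}+\frac1{k^2}.
\]
Summing over $k$ proves \eqref{eq:disc}.

The potential of $\nu$ is bounded on $\Sigma$, so replacing $n\nu$ by $cN\nu$ costs $O(1)$. Let the zeros of $q$ be the points $x_k$ from all the pieces, together with $O(1)$ zeros at the origin to bring the degree up to $N$. Then $|q|\ll e^{Ng}$ on $\Sigma$.
\end{proof}

\begin{corollary}\label{cor:second}
We have $\E\|P_N\|^2\ll N$, and $\E e^{2\Q(z)}\ll1/\min(1,\dist(z,\J))$ for $z\notin\J$.
\end{corollary}

\begin{proof}
The product $P_N(z)\prod_{i<j}(\lambda_j-\lambda_i)$ is the determinant of the values of $\pi_0,\dots,\pi_N$ at $\lambda_1,\dots,\lambda_N,z$. Expand it along the row of $z$. The cofactors of the $\pi_k(z)$ are orthogonal for the weight $\prod_ie^{-NV(\lambda_i)}$, with squared norms $N!\prod_{j\le N,\,j\ne k}\|\pi_j\|^2$. The cofactor with $k=N$ is the Vandermonde determinant. This gives the classical identity
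\[
\E|P_N(z)|^2=\|\pi_N\|^2\sum_{k\le N}\frac{|\pi_k(z)|^2}{\|\pi_k\|^2}.
\]
Integrating, $\E\|P_N\|^2=(N+1)\|\pi_N\|^2\ll N$. The second claim follows from the same identity, \eqref{eq:chr}, and Lemmas~\ref{lem:szego} and~\ref{lem:disc}.
\end{proof}

\section{Uniform mesoscopic asymptotics}\label{sec:meso}

For a real function $h\in C^1(\Sigma)$, let $\E_h$ be the expectation for \eqref{eq:law} with the weight $e^{-NV}$ replaced by $e^{-NV+h}$. Put
\[
S(z)=\sum_i\frac1{z-\lambda_i},\qquad\Delta_h(z)=\E_hS(z)-Nm(z),\qquad d(z)=\dist(z,\Sigma).
\]
On $\C\setminus\Sigma$, the function $\Delta_h$ is holomorphic and equals $2\partial_z\E_h\Q$.

\subsection{The variance bound and the loop equation}

\begin{lemma}\label{lem:var}
Under $\E_h$, for every $h$, every $z\notin\Sigma$, every $x\in\R$ and every $0<\eta\le L$,
\[
\sd S(z)\le\min\Bigl(\frac1{d(z)},\frac L{d(z)^2}\Bigr),\qquad\sd\Q(x+i\eta)\le1+\log\frac L\eta .
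\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\Sigma,e^{-NV+h})$ onto the polynomials of degree less than $N$. For bounded $f$, the determinantal structure gives
\[
\sd\Bigl(\sum_if(\lambda_i)\Bigr)^2=\tr(\Pi\bar ff\Pi)-\tr(\Pi\bar f\Pi f\Pi)=\|(1-\Pi)f\Pi\|_{\mathrm{HS}}^2 .
\]
Take $f(y)=1/(z-y)$. If $p$ is in the range of $\Pi$ and $p(z)=0$, then $fp$ is again in the range of $\Pi$. Hence $(1-\Pi)f\Pi$ has rank at most one, and its Hilbert--Schmidt norm equals its operator norm. The latter is at most $\sup_\Sigma|f-c|$ for any constant $c$. The choices $c=0$ and $c=1/z$ give the first bound. The second follows from Minkowski's inequality, since $\Q(x+i\eta)=\int_\eta^\infty\Im(S-Nm)(x+it)\,dt$.
\end{proof}

Fix an open rectangle $U\supset\Sigma$, symmetric about $\R$, such that $V$ is holomorphic near $\overline U$. Let $\Gamma$ be its boundary. We use the vector field
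\[
v_z(y)=\frac1{z-y}+\frac{z+y}{L^2-z^2},
\]
which vanishes at $y=\pm L$.

\begin{lemma}\label{lem:loop}
Uniformly in $h$ and in $z=x+i\eta\in U$ with $|x|\le2$ and $\eta>0$,
\[
\Delta_h(z)\bigl(\Delta_h(z)+Nr(z)\bigr)=-\E_h\sum_ih'(\lambda_i)v_z(\lambda_i)+O\Bigl(\eta^{-2}+N\max_\Gamma|\Delta_h|\Bigr).
\]
\end{lemma}

\begin{proof}
Write $v=v_z$. Integration by parts in each $\lambda_i$, and the first variation of the energy at $\varrho$ along $v$, give respectively
\begin{gather*}
\E_h\Bigl[\sum_{i,j}\frac{v(\lambda_i)-v(\lambda_j)}{\lambda_i-\lambda_j}-\sum_i(NV'-h')(\lambda_i)v(\lambda_i)\Bigr]=0,\\
\iint\frac{v(y)-v(y')}{y-y'}\,\varrho(dy)\varrho(dy')-\int V'v\,d\varrho=0 .
\end{gather*}
The diagonal terms are understood as $v'(\lambda_i)$. Now
\[
\frac{v(y)-v(y')}{y-y'}=\frac1{(z-y)(z-y')}+\frac1{L^2-z^2},\qquad V'(y)v(y)=\frac{V'(z)}{z-y}+\phi_z(y),
\]
where $\phi_z$ is holomorphic and bounded on $\overline U$, uniformly in $z$. Subtract $N^2$ times the second identity from the first, and apply Cauchy's formula to $\phi_z$. At the point $z$ we obtain
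\[
\Delta_h(\Delta_h+Nr)+\E_h(S-\E_hS)^2=\frac N{2\pi i}\oint_\Gamma\phi_z(\zeta)\Delta_h(\zeta)\,d\zeta-\E_h\sum_ih'(\lambda_i)v(\lambda_i).
\]
By Lemma~\ref{lem:var}, the second term on the left has modulus at most $\eta^{-2}$.
\end{proof}

\subsection{The mean}
The next proposition contains the last assertion of Theorem~\ref{thm:Q}. We write
\[
u(z)=\E\Q(z)=\int_\Sigma\log|z-y|\,\bigl(K(y)-N\varrho(y)\bigr)\,dy .
\]

\begin{proposition}\label{prop:mean}
\leavevmode
\begin{enumerate}
\item[(a)] On each compact subset of $\C\setminus\Sigma$, both $u$ and $\Delta_0$ are $O(1)$.
\item[(b)] Let $I$ be a bulk interval or, if $V$ is regular, a small enough closed neighborhood of $\J$ in $\R$. There are constants $A\ge1$ and $\eta_1>0$ such that, uniformly in $x\in I$, we have $u(x+i\eta)=O(1)$ for $0\le\eta\le\eta_1$, and
\begin{equation}\label{eq:local}
\Delta_0(x+i\eta)\ll\frac1{\sqrt\eta}+\frac1{Ns(x)\eta^2}\qquad\text{for }\eta_x\le\eta\le\eta_1 .
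\end{equation}
\item[(c)] If $V$ is regular, then $u=O(1)$ on $[-1,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Jensen's inequality and Corollary~\ref{cor:second}, $u$ is bounded above, uniformly in $N$, at any fixed positive distance from $\J$. It is harmonic on $\widehat\C\setminus\Sigma$ and vanishes at $\infty$. Harnack's inequality gives the claim for $u$, and hence for its derivative $\Delta_0$.

(b) In both cases (E2) gives $|r(x+i\eta)|^2\gg\kappa(x)+\eta$ for $x\in I$ and $0<\eta\le\eta_1$, if $\eta_1$ is small. On the segment $\eta_x\le\eta\le\eta_1$ we have $\kappa(x)+\eta\ge s(x)^2$, and therefore
\[
N^2|r|^2\gg N^2s(x)^2\ge\max(N^{4/3},A^2\eta^{-2}),
\]
with a constant independent of $A$. On the other hand, Lemma~\ref{lem:loop} and (a) give
\[
|\Delta_0|\,|\Delta_0+Nr|\le C_0(N+\eta^{-2}).
\]
Fix $A$ so large that the right side is less than $N^2|r|^2/4$ on the segment. Then $|\Delta_0|$ never equals $N|r|/2$ there. At $\eta=\eta_1$ we have $|\Delta_0|<N|r|/2$ by (a), so this holds on the whole segment by continuity. Consequently $|\Delta_0|\le2C_0(N+\eta^{-2})/(N|r|)$, which implies \eqref{eq:local}.

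Integrating \eqref{eq:local} down from $\eta_1$ shows that $u=O(1)$ on the segment. For $0\le\eta\le\eta_x$, the difference $u(x+i\eta)-u(x+i\eta_x)$ is $O(1)$ by \eqref{eq:scale}, because $K+N\varrho\ll Ns$.

(c) By (b), we need only consider $x\in[-1,1]$ at distance at least $2\delta$ from $\J$, for a fixed $\delta>0$. Let $B$ be the disk of radius $\delta$ centered at $x$. By regularity and Lemma~\ref{lem:szego}, $K$ is exponentially small on $B\cap\R$. Hence, in $B$, the function $u$ differs by $o(1)$ from a harmonic function. It is bounded above in $B$, and $u(x+i\delta/2)=O(1)$ by (a). Harnack's inequality gives $u(x)=O(1)$.
\end{proof}

\subsection{Exponential moments}
From now on, $I$ is a bulk interval with midpoint $x_0$. Set
\[
b=(\log N)^{2/3},\qquad\eps=e^{-3b},\qquad\D=\bigl\{x+i\eta:\ |x-x_0|\le\eps,\ (N\eps)^{-1}\le\eta\le\eps\bigr\}.
\]
A \emph{bias} is a finite sum $\B=\sum_ja_j\Q(z_j)$ with $z_j\in\D$, $a_j\in\R$ and $\sum_ja_j=0$. For two biases, define the symmetric bilinear form
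\[
\langle\B,\B'\rangle=-\frac12\sum_{j,k}a_ja_k'\log|z_j-\overline{z_k'}| .
\]

\begin{proposition}\label{prop:exp}
Uniformly over all biases with $\sum_j|a_j|\le8$,
\[
\log\E e^{\B}=\tfrac12\langle\B,\B\rangle+O(\eps\log^3N).
\]
\end{proposition}

Note that the error term tends to zero.

\begin{proof}
For $t\in[0,1]$, biasing the law by $e^{t\B}$ amounts to taking $h(y)=t\sum_ja_j\log|z_j-y|$. Write $\E_t$ and $\Delta_t$ for $\E_h$ and $\Delta_h$.

We start with a rough bound. By Cauchy--Schwarz and Lemma~\ref{lem:var},
\[
\partial_t\Delta_t(z)=\Cov_t(S(z),\B)\ll\frac{\log N}{d(z)} .
\]
Combine this with Proposition~\ref{prop:mean}, noting that $s\asymp1$ on $I$ and that $\Delta_t(\bar z)=\overline{\Delta_t(z)}$. We get $\Delta_t\ll\log N$ on $\Gamma$, and
\begin{equation}\label{eq:rough}
\Delta_t(z)\ll\frac{\log N}{|\Im z|}\ll N\eps\log N\qquad\text{for }\Re z\in I,\quad(2N\eps)^{-1}\le|\Im z|\le2\eps .
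\end{equation}

Next we evaluate the bias term in Lemma~\ref{lem:loop}. Fix $z=x+i\eta\in\D$. We have
\[
h'(y)=\frac t2\sum_ja_j\Bigl(\frac1{y-z_j}+\frac1{y-\bar z_j}\Bigr),
\]
and, for $w=z_j$ or $w=\bar z_j$, partial fractions give
\[
\sum_i\frac{v_z(\lambda_i)}{\lambda_i-w}=\frac{S(z)-S(w)}{z-w}+\frac{N-(z+w)S(w)}{L^2-z^2}.
\]
The last term has expectation $O(N)$ by \eqref{eq:rough}. Furthermore,
\[
\frac{\Delta_t(z)-\Delta_t(w)}{z-w}\ll\frac{N\eps\log N}\eta .
\]
This is immediate from \eqref{eq:rough} if $|z-w|\ge\eta/2$, and follows by the maximum principle in $w$ otherwise. Finally, $m=V'/2\mp\pi i\varrho$ on the two sides of $I$ by (E2), so
\[
\frac{m(z)-m(z_j)}{z-z_j}=O(1),\qquad\frac{m(z)-m(\bar z_j)}{z-\bar z_j}=\frac{r(z)}{z-\bar z_j}+O(1).
\]
Since $\eps/\eta\ge1$, these estimates add up to
\[
\E_t\sum_ih'(\lambda_i)v_z(\lambda_i)=\frac t2Nr(z)\sum_j\frac{a_j}{z-\bar z_j}+O\Bigl(\frac{N\eps\log N}\eta\Bigr).
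\]

Insert this in Lemma~\ref{lem:loop}. By \eqref{eq:rough} and $1\le\eps/\eta\le N\eps^2$, each of $\Delta_t(z)^2$, $\eta^{-2}$ and $N\max_\Gamma|\Delta_t|$ is $O(N\eps\eta^{-1}\log^2N)$. Dividing by $Nr(z)$, where $|r(z)|\asymp1$, we find
\[
\Delta_t(z)+\frac t2\sum_j\frac{a_j}{z-\bar z_j}\ll\frac{\eps\log^2N}\eta .
\]
The modulus of the left side is the length of the gradient of
\[
z\mapsto\E_t\Q(z)+\frac t2\sum_ja_j\log|z-\bar z_j| .
\]
Any two points of $\D$ can be joined in $\D$ by a path along which $\int|dz|/\Im z\ll\log N$. So this function is constant on $\D$ up to $O(\eps\log^3N)$. Because $\sum_ja_j=0$, it follows that $\E_t\B=t\langle\B,\B\rangle+O(\eps\log^3N)$. To conclude, use $\log\E e^\B=\int_0^1\E_t\B\,dt$.
\end{proof}

\section{Upper bound}\label{sec:ub}

The field $\Q$ is subharmonic on $\widehat\C\setminus\J$ and upper semicontinuous on $\widehat\C$, so its supremum is attained on $\J$. Lemma~\ref{lem:szego} applied to $P_N$, followed by Corollary~\ref{cor:second}, gives
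\[
\E\exp\Bigl(2\sup_\C\Q\Bigr)\ll N\,\E\|P_N\|^2\ll N^2 .
\]
By Markov's inequality, $\PP[\sup_\C\Q>\log N+y]\ll e^{-2y}$. This is the upper bound in \eqref{eq:main}.

\section{Lower bound proof}\label{sec:lb}

Let $n=\lfloor\log(N\eps^3)\rfloor=\log N-O(b)$ and $z_*=x_0+i\eps$. For $|x-x_0|\le\eps$ and $0\le k\le n$, the points $z_k(x)=x+i\eps^2e^{-k}$ lie in $\D$. Consider the biases
\[
X_k(x)=\Q(z_k(x))-\Q(z_0(x)),\qquad Y(x)=\Q(z_0(x))-\Q(z_*).
\]
Since $|z-\bar w|\asymp\max(|\Re z-\Re w|,\Im z,\Im w)$ on $\D$, we have
\begin{equation}\label{eq:cov}
\langle X_k(x),X_l(y)\rangle=\tfrac12\min(k,l,\tau)+O(1),\qquad\tau=\log_+\frac{\eps^2}{|x-y|}.
\end{equation}
In the same way, $\langle Y(x),X_n(x)\rangle=O(1)$ and $\langle Y(x),Y(x)\rangle\ll\log N$. Define
\[
W_x=\frac{e^{2X_n(x)}}{\E e^{2X_n(x)}},\qquad G_x=\bigl\{|Y(x)|\le b\text{ and }|X_k(x)-k|\le b\text{ for all }k\le n\bigr\},
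\]
and
\[
Z=\frac1{2\eps}\int_{|x-x_0|\le\eps}W_x\1_{G_x}\,dx .
\]

\begin{lemma}\label{lem:Z}
We have $\E Z\to1$ and $\E Z^2\le1+o(1)$. Consequently $\PP[Z>0]\to1$.
\end{lemma}

\begin{proof}
Let $T$ be $Y(x)$ or one of the variables $X_k(x)-k$, and let $\theta=(\log N)^{-1/2}$. Proposition~\ref{prop:exp} and the covariance estimates give
\[
\E[W_xe^{\pm\theta T}]\ll\exp\bigl(O(\theta+\theta^2\log N)\bigr)\ll1 .
\]
By Markov's inequality and a union bound, $\E[W_x\1_{G_x^c}]\ll ne^{-\theta b}\to0$, uniformly in $x$. As $\E W_x=1$, this proves that $\E Z\to1$.

For the second moment, suppose first that $|x-y|\ge n\eps^2$. The four distances that enter $\langle X_n(x),X_n(y)\rangle$ all equal $|x-y|(1+O(n^{-2}))$, so this form is $o(1)$. Proposition~\ref{prop:exp} then gives $\E[W_xW_y]=1+o(1)$. These pairs contribute at most $1+o(1)$ to $\E Z^2$.

For the remaining pairs, let $k=\lfloor\min(n,\tau)\rfloor$. On $G_x$ we have $X_k(x)\le k+b$. Moreover $\E e^{2X_n(x)}\asymp e^n$ and $\langle X_n(x)-X_k(x),X_n(y)\rangle=O(1)$, by Proposition~\ref{prop:exp} and \eqref{eq:cov}. Hence
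\begin{align*}
\E[W_xW_y\1_{G_x}]&\ll e^{-2n}\,e^{2k+2b}\;\E e^{2X_n(x)-2X_k(x)+2X_n(y)}\\
&\ll e^{-2n}\,e^{2k+2b}\,e^{(n-k)+n}=e^{k+2b}.
\end{align*}
For fixed $x$, a given value $k\ge1$ occurs on a set of $y$ of measure at most $2\eps^2e^{-k}$. The value $k=0$ occurs on a set of measure at most $2n\eps^2$. So these pairs contribute $O(n\eps e^{2b})=O(ne^{-b})=o(1)$.

The last claim follows from $\PP[Z>0]\ge(\E Z)^2/\E Z^2$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
When $Z>0$, some $G_x$ occurs, and the point $z=z_n(x)$ satisfies $\Q(z)\ge\Q(z_*)+n-2b$. The variable $\Q(z_*)$ has mean $O(1)$ by Proposition~\ref{prop:mean} and standard deviation $O(b)$ by Lemma~\ref{lem:var}. Together with Lemma~\ref{lem:Z}, this yields
\[
\max_\D\Q\ge\log N-O_\PP(b).
\]

It remains to return to the real line. Let $M=\sup_\C\Q$. For real $\lambda$, the function $\log|z-\lambda|$ on the upper half-plane is the Poisson integral of its boundary values. The same is therefore true of the nonnegative function $M-\Q$. Seen from any $z\in\D$, the interval $I$ has Poisson measure at least $1/2$, so $M-\Q(z)\ge\frac12(M-\max_I\Q)$. Using Section~\ref{sec:ub}, we conclude that
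\[
\max_I\Q\ge2\max_\D\Q-M\ge\log N-O_\PP(b).\qedhere
\]
\end{proof}

With Section~\ref{sec:ub} and Proposition~\ref{prop:mean}, this proves Theorem~\ref{thm:Q}. Theorem~\ref{thm:main} follows, because
\[
\max_I\Q-\max_I\E\Q\le M_N^*\le\sup_\C\Q+\max_{[-1,1]}|\E\Q| .
\]

\end{document}
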